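# Multi-phase diffusion at every moment order: stationary Lévy walks vs. their Poisson counterparts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behavior of all absolute moments of stationary Lévy walks. The duration, displacement and speed profile of a straight flight may have any joint law with finite mean duration. For every real $q>0$, the $q$th moment of the position is asymptotically equal to that of a compound Poisson variable built from a single flight. No power-law tails, symmetry or centering are needed. For the continuous-time Weierstrass walk (CTWW) this gives the diffusion phase diagram at all real orders, with exact amplitudes, including on the phase boundaries. We also settle, for generic parameters, the conjecture of Gubiec, Klamut and Kutner on the singular part of the even moments. It holds for $\beta\le2\alpha$ and fails for $\beta>2\alpha$, where we find the correct exponent.

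## 1 Historical sketch and motivation

### 1.1 Initial remarks

In the continuous-time random walk of Montroll and Weiss [1], the steps take random times. Coupling the length of a step to its duration produces the Lévy walk [2]. Its hierarchical version, the CTWW, draws both from a self-similar family of scales [3]. The idea of such a hierarchy goes back to the Weierstrass random walk [4].

Gubiec, Klamut and Kutner [5] classified the phases of the stationary CTWW by its second and fourth moments. They conjectured an exponent for the higher even moments and compared the walk with the continuous-time Weierstrass flight (CTWF).

### 1.2 Moments of Lévy walks

High moments of a Lévy walk are often dominated by rare long flights, so a limit law does not determine them. This is strong anomalous diffusion [6]. For power-law durations, Rebenshtok et al. [7] obtained the moments from a stable bulk and an infinite density.

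The closest work to ours is by Vezzani, Barkai and Burioni [8]. They found the tails and moment exponents of generalized Lévy walks with power-law durations from the big jump principle. They describe their scheme as heuristic and leave its rigorous derivation open. Vollmer et al. [9] obtained two competing powers, and a logarithm at the critical order, from a matching ansatz. Tails other than pure powers are discussed in [10].

The rigorous results that we know of are of three kinds:

- Moments converge to those of the limit law under integrability conditions [11, 12]. For example, Theorem 3.1 of Janson [12] assumes finite $q$th moments of the cycle duration and of the excursion within a cycle.
- For slowly mixing maps, all moments are known up to multiplicative constants [13].
- In certain billiards, the second moment is twice the variance of the limit law [14].

We obtain the moments up to a factor $1+o(1)$, for every order and every flight law with finite mean duration.

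## 2 Stationary walks and their Poisson counterparts: Definitions

### 2.1 The one-flight measure

A flight $\omega=(T,Z,g)$ has a duration $T>0$, a displacement $Z\in\mathbb R^d$ and a nondecreasing profile $g$. Here $g(u)=0$ for $u\le0$ and $g(u)=1$ for $u\ge T$. At time $u$ after the start of the flight, the walker has moved by $Zg(u)$. The law $P$ of $\omega$ is arbitrary, except that

$$\mu=\langle T\rangle<\infty,\qquad P(Z\ne0)>0 .$$

We write $\langle\cdot\rangle$ or $\mathbb E$ for expectation.

In the stationary walk, flight $\omega_i$ starts at the turning time $s_i$, where $s_{i+1}=s_i+T_i$ and $s_0\le0<s_1$. We use the standard properties of stationary renewal processes [15]:

- The flights $\omega_1,\omega_2,\dots$ are i.i.d. with law $P$ and independent of $(s_0,\omega_0)$.
- The points $(s_i,\omega_i)$ have mean measure $\mu^{-1}ds\,P(d\omega)$.
- Given a point at $(s,\omega)$, the other flights are i.i.d. with law $P$ (the Palm formula).

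We call the part of a flight covered during $[0,t]$ its *piece*. The position is the sum of the pieces:

$$X(t)=\sum_i f_t(s_i,\omega_i),\qquad f_t(s,\omega)=Z\,[g(t-s)-g(-s)]. \tag{1}$$

The mean measure of the nonzero pieces and its moments are

$$\nu_t(B)=\frac1\mu\int ds\,P\big(f_t(s,\omega)\in B\setminus\{0\}\big),\qquad I_q(t)=\int|y|^q\,\nu_t(dy). \tag{2}$$

The mass of $\nu_t$ is at most $1+t/\mu$. The *Poisson counterpart* $Y_t$ of $X(t)$ is defined by

$$\langle e^{ik\cdot Y_t}\rangle=\exp\int(e^{ik\cdot y}-1)\,\nu_t(dy). \tag{3}$$

It is the sum (1) with flights launched at Poisson times and allowed to overlap. It is an analogue of the accompanying infinitely divisible laws for independent sums [16].

### 2.2 Weierstrass walk and flight

We set the units of time and velocity to one. Let $N>\tau>1$ and $b=v\tau>1$. A flight has level $j=0,1,\dots$ with probability $w_j=(1-1/N)N^{-j}$. Its duration is then exponential with mean $\tau^j$, and its sign is fair.

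In the CTWW, $Z=\pm v^jT$ and the speed is constant. In the CTWF, the walker waits for the time $T$ and then jumps by $Z=\pm b^j$. Put

$$\alpha=\frac{\ln N}{\ln\tau}>1,\quad \beta=\frac{\ln N}{\ln b},\quad \eta(q)=1+\alpha\Big(\frac q\beta-1\Big),\quad c=1-\frac\tau N,\quad \Omega=\frac{2\pi}{\ln\tau}. \tag{4}$$

Flights of level $j$ start at rate $w_j/\mu=cN^{-j}$.

### 2.3 Main subject

Theorem 1 reduces the moments of any stationary walk to those of $Y_t$. Theorem 2 evaluates them for the CTWW, and Theorem 3 finds the singular component of the even moments. The proofs are in the Appendices.

## 3 Moments

### 3.1 General stationary situation

**Theorem 1.** *Let $q>0$.*

*(a) The quantities $\langle|X(t)|^q\rangle$, $\langle|Y_t|^q\rangle$ and $I_q(t)$ are either all finite for all $t>0$ or all infinite for all $t>0$.*

*(b) Suppose they are finite, and put $a_t=\langle|Y_t|^q\rangle^{1/q}$. Let $h$ be continuous on $\mathbb R^d$, with $h(\lambda x)=\lambda^qh(x)$ for $\lambda>0$. Then, as $t\to\infty$,*

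$$\langle h(X(t))\rangle-\langle h(Y_t)\rangle=o(a_t^q).$$

*In particular,*

$$\boxed{\;\langle|X(t)|^q\rangle\sim\langle|Y_t|^q\rangle\;}\tag{5}$$

*Moreover, the two can be coupled so that $(X(t)-Y_t)/a_t\to0$ in probability.*

Part (b) also holds for a walk started at a turning point, which is the setting of [8]. One replaces $\nu_t$ by the mean measure of that walk's pieces and assumes that its $q$th moment is finite for all $t$.

The cumulants of $Y_t$ are the moments of $\nu_t$. Every symmetric walk on the line therefore satisfies

$$\langle X^4\rangle\sim I_4+3I_2^2,\qquad \langle X^6\rangle\sim I_6+15I_4I_2+15I_2^3,$$

and so on, whenever these are finite.

For finite variance there is a closed formula at all real orders. Let $\gamma_q=2^{q/2}\pi^{-1/2}\Gamma(\frac{q+1}2)$ be the absolute moment of the standard normal law.

**Corollary.** *Let $d=1$, $\langle Z\rangle=0$ and $D=\langle Z^2\rangle/2\mu<\infty$. If $q>2$ and $I_q<\infty$, then*

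$$\langle|X(t)|^q\rangle\sim\gamma_q(2Dt)^{q/2}+I_q(t). \tag{6}$$

*For $0<q\le2$, the same holds without the last term.*

Thus a moment of order $q>2$ converges in the central limit theorem if and only if $I_q(t)=o(t^{q/2})$. Equation (6) proves the "bulk plus one big jump" rule for moments, with no regularity assumption on the tails.

### 3.2 Moments of the CTWW in closed form

For $\beta>2$ we have $D=c/(1-b^2/N)$. Define

$$A_q(t)=\frac{c\,q(q-1)}{\ln\tau}\sum_{l\in\mathbb Z}\frac{\Gamma(q-s_l)}{s_l(s_l-1)}\,t^{i\Omega l},\qquad s_l=\eta(q)+i\Omega l. \tag{7}$$

For $q<\beta<2$, define

$$\Psi(k)=c\sum_{j\in\mathbb Z}\frac{N^{-j}k^2b^{2j}}{1+k^2b^{2j}},\qquad B_q(t)=\frac{2\,\Gamma(q+1)\sin\frac{\pi q}2}{\pi\,t^{q/\beta}}\int_0^\infty\frac{1-e^{-t\Psi(k)}}{k^{q+1}}\,dk. \tag{8}$$

**Theorem 2.** *For the stationary CTWW and any $q>0$, the moment $\langle|X(t)|^q\rangle$ is finite if and only if $\eta(q)<q$. In that case it is asymptotically equal to the entry in the following table.*

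| | $q<\beta$ | $q=\beta$ | $q>\beta$ |
|---|---|---|---|
| $\beta>2$ | $\gamma_q(2Dt)^{q/2}$ | $\gamma_q(2Dt)^{q/2}$ | $\gamma_q(2Dt)^{q/2}+A_q(t)\,t^{\eta(q)}$ |
| $\beta=2$ | $\gamma_q\Big(\dfrac{2c\,t\ln t}{\ln N}\Big)^{q/2}$ | $\alpha\,\dfrac{2c\,t\ln t}{\ln N}$ | $A_q(t)\,t^{\eta(q)}$ |
| $\beta<2$ | $B_q(t)\,t^{q/\beta}$ | $(\alpha-1)\Gamma(\beta+1)\dfrac{c\,t\ln t}{\ln N}$ | $A_q(t)\,t^{\eta(q)}$ |

*The amplitudes in the table are positive, continuous and nonconstant, with $A_q(\tau t)=A_q(t)$ and $B_q(Nt)=B_q(t)$. For $\beta\ge2$, the position divided by $\sqrt{2Dt}$, or by $\sqrt{2ct\ln t/\ln N}$ when $\beta=2$, converges in law to a standard normal variable.*

The power-law exponents agree with the prediction of [8] for the analogous non-hierarchical model.

### 3.3 Classification of the diffusion phases

**(i) Divergent moments.** For $\beta<\alpha$, the moments are infinite exactly from the order $q_\infty=\beta(\alpha-1)/(\alpha-\beta)$ on. For $\beta\ge\alpha$, all are finite.

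**(ii) Semistable bulk, $\beta<2$.** Low moments oscillate in $\ln t$ with period $\ln N$, and high moments with period $\ln\tau$. The change occurs at $q=\beta$, where the leading term does not oscillate.

**(iii) The line $\beta=2$.** When finite, the second moment exceeds the variance of the Gaussian limit by the factor $\alpha$. The value $\alpha=2$ gives the doubling known from billiards [14].

**(iv) Gaussian bulk, $\beta>2$.** This region contains the phases called Brownian yet non-Gaussian in [5]. All of them are asymptotically Gaussian in distribution. For $\beta<2\alpha$, the moments leave their Gaussian values at

$$q_c=\frac{2\beta(\alpha-1)}{2\alpha-\beta},$$

and at $q=q_c$ both terms in the table contribute. For $\beta\ge2\alpha$, every moment is asymptotically Gaussian.

In the range $q>\beta$, the singular amplitudes given in [5] for $q=2$ and $q=4$ are the terms $l=0$ of (7). The other terms are small when $\tau$ is close to one, but they do not decay with time.

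### 3.4 Comparison with the Weierstrass flight

For the CTWF, Eq. (2) gives $\nu_t=(t/\mu)\,P(Z\in\cdot)$. By Theorem 1(a), the $q$th moment is finite exactly when $q<\beta$, whatever the value of $\alpha>1$.

The region $1/\beta<(1-1/\alpha)/2m$ reported in [5] for the order $2m$ is smaller. The difference comes from the propagator used there, which assigns a jump to the initial waiting period even when that period has not ended.

## 4 Further extension: the singular component of the even moments

Put $\eta_n=\eta(2n)$, so that $\eta_0=1-\alpha$. The conjecture in Sec. 4 of [5] is that $\langle X(t)^{2m}\rangle$ is the sum of a regular part and a singular part with exponent $\eta_m$. Theorem 2 confirms this whenever $t^{\eta_m}$ is the leading term. The next theorem also covers a subleading singular part.

**Theorem 3.** *Let $m\ge2$ and $\eta_m<2m$, and suppose that none of $\eta_0,\dots,\eta_m$ is an integer. There are $\delta>0$, a polynomial $Q_m$ of degree $m$, and a continuous function $\Phi_m\not\equiv0$ with $\Phi_m(\tau t)=\Phi_m(t)$, such that*

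$$\langle X(t)^{2m}\rangle=Q_m(t)+\Phi_m(t)\,t^{\theta_m}+O(t^{\theta_m-\delta}),\qquad \theta_m=1-\alpha+m\max\Big(1,\frac{2\alpha}\beta\Big). \tag{9}$$

*For $\beta<2\alpha$, we have $\Phi_m=A_{2m}$. For $\beta>2\alpha$,*

$$\Phi_m(t)=\frac{(2m)!\,(m-1)\,cD^m}{\ln\tau}\sum_{l\in\mathbb Z}\frac{\Gamma(m-s_l)\,\Gamma(s_l-m+1)}{\Gamma(s_l+1)}\,t^{i\Omega l},\qquad s_l=\theta_m+i\Omega l. \tag{10}$$

Hence $\theta_m=\eta_m$ exactly when $\beta\le2\alpha$. For example, take $\alpha=3/2$ and $\beta=5$. The first correction to $\langle X^4\rangle\approx12D^2t^2$ is then of order $t^{3/2}$, whereas $\eta_2=0.7$.

The mechanism is the following. When $\beta>2\alpha$, a flight of duration comparable to $t$ covers a distance $t^{\alpha/\beta}\ll\sqrt t$. It therefore acts as a rest and shortens the time available for diffusion. For $m=2$ and $\alpha<2$, the resulting power $t^{3-\alpha}$ is the known variance of the number of renewals [17].

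## 5 Concluding remarks

To leading order, the moments of a stationary Lévy walk depend only on the mean measure of its pieces. This holds for typical and rare fluctuations alike, and at the critical orders between them.

The results have three limits. Theorem 1 gives no rate of convergence. It concerns moments, so it does not give the pointwise tails predicted in [8]. Theorem 3 excludes a set of resonant parameters of measure zero, although Theorems 1 and 2 have no such restriction.

## Appendix A. Proof of Theorem 1

Constants $C$ do not depend on $t$.

### A.1 Finiteness

The modulus $|f_t|$ is nondecreasing in $t$, and $f_{2t}(s,\omega)=f_t(s,\omega)+f_t(s-t,\omega)$. So $I_q(t)$ is finite for all $t>0$ or for none. A compound Poisson law has a finite $q$th moment exactly when its Lévy measure does [18, Theorem 25.3].

Suppose $I_q(t)=\infty$, and fix a flight that meets $[0,t]$. Let $G$ be the sum of $|Z|$ over the flights that start within time $t$ after it or end within time $t$ before it. The moduli of the other pieces add up to at most $G$. Under the Palm law, $G$ is finite and independent of the fixed flight.

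Choose $\kappa$ with $\Pr(G\le\kappa)\ge\frac12$. At most one piece can exceed $2\kappa$ while the others total at most $\kappa$. In that event $|X(t)|$ is at least half the modulus of that piece. Therefore

$$\mathbb E|X(t)|^q\ge2^{-q-1}\int_{|y|>2\kappa}|y|^q\,d\nu_t=\infty .$$

From now on $I_q<\infty$, $t$ is large and $a=a_t$. The finiteness of the moment of $X$ will follow from (A.5).

### A.2 Coupling

Realize $Y_t$ through a Poisson process of flights, using the same $\omega_1,\omega_2,\dots$ as the walk after time zero. Let $n$ and $n'$ count the flights that start in $(0,t]$ in the two systems. Both $n/t$ and $n'/t$ tend to $1/\mu$ in probability. Put $S_j=Z_1+\dots+Z_j$.

The differences $X(t)-S_n$ and $Y_t-S_{n'}$ are bounded by the sums of $|Z|$ over flights in progress at times $0$ and $t$. By stationarity they are tight.

Let $\varphi$ be the characteristic function of $Z$. That of $S_{n'}$ is $\exp\{(t/\mu)(\varphi(k)-1)\}$, which tends to zero for almost every $k$. Thus $|S_{n'}|\to\infty$ in probability, and $a\to\infty$.

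By Markov's inequality $Y_t/a$ is tight, and hence so is $S_{n'}/a$. The characteristic functions of $S_{n'}/a$ are therefore equicontinuous at zero. Taking the continuous logarithm gives

$$\epsilon(k):=\sup_{t\ge t_0}t\,|\varphi(k/a_t)-1|\to0\qquad(k\to0).$$

It follows that $1-\operatorname{Re}\varphi(k/a)^j\le\epsilon(k)j/t$ for small $k$. A bound $Cj/t$ extends to each compact set, because $1-\operatorname{Re}\phi(2k)\le4(1-\operatorname{Re}\phi(k))$ for any characteristic function $\phi$.

Now apply the truncation inequality for characteristic functions to each coordinate. Then apply Etemadi's inequality, $\Pr(\max_{i\le j}|S_i|>3x)\le3\max_{i\le j}\Pr(|S_i|>x)$. This gives

$$\Pr\Big(\max_{i\le j}|S_i|>xa\Big)\le\zeta(x)\,\frac jt,\qquad \zeta(x)<\infty\ \text{ for }x>0,\quad \zeta(x)\to0\ \text{ as }x\to\infty. \tag{A.1}$$

For each $\delta>0$, both $n$ and $n'$ lie within $\delta t$ of $t/\mu$ with probability tending to one. Applying (A.1) to this window of indices shows that $(S_n-S_{n'})/a\to0$ in probability. This proves the coupling statement.

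Flights are straight and monotone, so $X^*:=\sup_{u\le t}|X(u)|\le|Z_0|+\max_{i\le n}|S_i|$. By (A.1), $X^*/a$ is tight as $t\to\infty$.

### A.3 Removing the largest piece

We treat both systems at once. For the walk, let $\Delta_i$ be the pieces in time order. For $Y_t$, let them be the successive jumps of a compound Poisson process on $[0,1]$ with Lévy measure $\nu_t$. We use the following notation:

- $W$ is the sum of the pieces, and $W^*$ is the largest modulus of a partial sum. For the walk, $W^*=X^*$.
- $M$ is a piece of largest modulus, or zero if there is none, and $R=W-M$.
- $K_x$ is the number of pieces of modulus greater than $x$.
- $p(x)=\Pr(W^*>x)$.
- $p_0(x)$ is the same probability for the walk started at a turning point. In the Poisson system, $p_0=p$.

The stopping argument of Hoffmann-Jørgensen [19], applied at turning points, gives

$$\Pr(|R|>6x)\le p(x)p_0(x), \tag{A.2}$$

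$$p(3x)\le p(x)p_0(x)+\Pr(|M|>x), \tag{A.3}$$

$$\Pr(K_{2x}\ge k+1)\le p(x)p_0(x)^k. \tag{A.4}$$

To prove them, let $\iota$ be the first index at which a partial sum exceeds $x$ in modulus. If there is none, then $W^*\le x$ and $|R|\le3x$.

After $\iota$ the system starts afresh, with no more than the original time remaining. So, outside an event of probability at most $p(x)p_0(x)$, all later partial sums stay within $x$ of the one at $\iota$. Then $W^*\le2x+|M|$, which gives (A.3).

In that case we also have $|W-\Delta_\iota|\le2x$, and every other piece has modulus at most $2x$. If $M=\Delta_\iota$, then $|R|\le2x$. Otherwise $|\Delta_\iota|\le|M|\le2x$, and $|R|\le6x$. This gives (A.2).

Finally, a piece larger than $2x$ forces a partial sum larger than $x$. Restarting after each such piece gives (A.4).

### A.4 A maximal bound

We show that in both systems

$$\mathbb E(W^*)^q\le Ca^q,\qquad p(x)+p_0(x)\le C(a/x)^q. \tag{A.5}$$

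For i.i.d. summands, Montgomery-Smith's inequality [20] states that $\Pr(\max_{i\le j}|S_i|>x)\le9\Pr(|S_j|>x/30)$. Applied to the Poisson system on finer and finer time grids, it gives (A.5) there.

Write $M_Y$ for the largest piece of the Poisson system. Since $|M_Y|\le2W^*$, we have $\mathbb E|M_Y|^q\le Ca^q$. Also $\Pr(|M_Y|>x)=1-e^{-\nu_t(|y|>x)}$. Hence, for $x\ge x_0a$ with $x_0$ large, the largest piece of the walk satisfies

$$\Pr(|M|>x)\le\nu_t(|y|>x)\le2\Pr(|M_Y|>x).$$

Next we compare $p_0$ with $p$. For large $t$ we have $\Pr(s_1\le t)\ge\frac12$, and the motion after $s_1$ is independent of $s_1$. Suppose that $s_1\le t$ and that the walker moves farther than $x$ from $X(s_1)$ during $[s_1,s_1+t]$. Then $\sup_{u\le2t}|X(u)|>x/2$. So on one of the intervals $[0,t]$ and $[t,2t]$, the walker moves farther than $x/4$ from its position at the start of that interval. By stationarity,

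$$p_0(x)\le4p(x/4). \tag{A.6}$$

By (A.6) and the tightness of $X^*/a$, we may enlarge $x_0$ so that $p_0(x)\le\frac12 3^{-q}$ for $x\ge x_0a$. Multiply (A.3) by $qx^{q-1}$ and integrate over $[0,\Lambda]$:

$$3^{-q}\,\mathbb E(X^*\wedge3\Lambda)^q\le(x_0a)^q+\tfrac12 3^{-q}\,\mathbb E(X^*\wedge\Lambda)^q+2\,\mathbb E|M_Y|^q .$$

Absorb the middle term into the left side and let $\Lambda\to\infty$. Together with (A.6), this proves (A.5). Since $X^*$ is nondecreasing in $t$, part (a) is now complete.

### A.5 Comparison of moments

By (A.2), (A.4) and (A.5), for $x/a$ sufficiently large,

$$\Pr(|R|>x)+\mathbb E(K_x-1)_+\le C(a/x)^{2q}. \tag{A.7}$$

Let $\chi$ equal $0$ on $[0,1]$, equal $1$ on $[2,\infty)$, and be linear in between. Put $h_L(y)=h(y)\chi(|y|/L)$.

Fix $\varepsilon>0$. By continuity and homogeneity there is $\delta>0$, independent of $L$, such that $|h_L(y+r)-h_L(y)|\le\varepsilon|y|^q$ whenever $|r|\le\delta|y|$. If instead $|r|>\delta|y|$, both $|y|$ and $|y+r|$ are at most $(1+1/\delta)|r|$. Thus, for all $y$ and $r$,

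$$|h_L(y+r)-h_L(y)|\le\varepsilon|y|^q+C_\varepsilon|r|^q\,\mathbf 1\{(1+1/\delta)|r|>L\}.$$

Take $y=M/a$ and $r=R/a$. For large $L$, (A.5) and (A.7) give

$$\mathbb E\,|h_L(W/a)-h_L(M/a)|\le C\varepsilon+C_\varepsilon L^{-q}.$$

Apart from $M$, exactly $(K_x-1)_+$ pieces exceed $x$. Integrating (A.7) therefore also gives

$$\mathbb E\,\Big|\sum_ih_L(\Delta_i/a)-h_L(M/a)\Big|\le CL^{-q}.$$

The expectation of $\sum_ih_L(\Delta_i/a)$ is $\int h_L(y/a)\,d\nu_t$ in *both* systems. Consequently

$$|\mathbb Eh_L(X(t)/a)-\mathbb Eh_L(Y_t/a)|\le C\varepsilon+C_\varepsilon L^{-q}.$$

The function $h-h_L$ is continuous with compact support. By Sec. A.2, the difference of its two expectations tends to zero. Let $t\to\infty$, then $L\to\infty$, then $\varepsilon\to0$. This proves (b).

For a start at a turning point, replace $ds/\mu$ by the renewal measure $U(ds)$. We have $U([0,t])\sim t/\mu$ and $U((t-T,t])\le C(1+T)$. The second bound gives the tightness of the boundary terms in Sec. A.2. Since $p_0=p$, Eq. (A.6) is not needed, and the rest is unchanged. ∎

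## Appendix B. Evaluation of the Poisson moments

### B.1 A splitting lemma

**Lemma.** *Write $\nu_t=\nu'+\nu''$, and correspondingly $Y_t=Y'+Y''$ with independent terms. If the mass $\epsilon$ of $\nu''$ tends to zero, then*

$$\mathbb E|Y_t|^q\sim\mathbb E|Y'|^q+\int|y|^q\,d\nu''.$$

*Proof.* Call the two terms $m'$ and $m''$, and condition on the number $k$ of jumps in $Y''$. The case $k=0$ contributes $e^{-\epsilon}m'$.

For each $\delta>0$ we have $\big||y+y'|^q-|y|^q\big|\le\delta|y|^q+C_\delta|y'|^q$. So $k=1$ contributes $e^{-\epsilon}m''$, with an error at most $\delta m''+C_\delta\epsilon m'$.

The remaining cases contribute at most

$$\sum_{k\ge2}\frac{(k+1)^q}{k!}\big(\epsilon^km'+k\epsilon^{k-1}m''\big)=O(\epsilon)(m'+m''). \qquad∎$$

### B.2 Proof of the Corollary

Choose $\delta_t\to0$ so slowly that $\delta_t\sqrt t\to\infty$ and $\delta_t^{-2}\,\mathbb E[Z^2;|Z|>\delta_t\sqrt t]\to0$. Let $\nu''$ come from the flights with $|Z|>\delta_t\sqrt t$. Its mass is at most $\mu^{-1}\mathbb E[t+T;|Z|>\delta_t\sqrt t]$, which tends to zero.

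The function $g(t-s)-g(-s)$ of $s$ takes values in $[0,1]$ and has integral $t$. It equals one on an interval of length $(t-T)_+$. It follows that

$$\mathbb EY'=o(\sqrt t),\qquad \operatorname{Var}Y'\sim2Dt,\qquad \int y^2\,d\nu''=o(t).$$

For every $r>2$ we also have $\int|y|^r\,d\nu'\le2Dt\,(\delta_t\sqrt t)^{r-2}=o(t^{r/2})$.

All cumulants of $Y'/\sqrt{2Dt}$ thus tend to the standard normal ones. So $Y'$ is asymptotically normal, with convergence of all absolute moments.

For $q>2$, the Lemma and Theorem 1 now give (6). For $q\le2$, Hölder's inequality gives $\int|y|^q\,d\nu''\le\epsilon^{1-q/2}(\int y^2\,d\nu'')^{q/2}=o(t^{q/2})$. ∎

### B.3 The one-flight moments of the CTWW

Let $0<u<t$. A flight overlaps $[0,t]$ for longer than $u$ exactly when $T>u$ and $u-T<s<t-u$. The mean number of such flights at level $j$ is $cN^{-j}(t-u+\tau^j)e^{-u/\tau^j}$. A piece has modulus $v^j$ times the overlap. With $\eta=\eta(q)$, we obtain

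$$I_q(t)=c\sum_{j\ge0}\tau^{j\eta}\,G_q(t/\tau^j),\qquad G_q(z)=q\int_0^zy^{q-1}(z+1-y)e^{-y}\,dy. \tag{B.1}$$

Here $G_q(z)\sim z^q$ as $z\to0$, and $G_q(z)=\Gamma(q+1)z+O(1)$ as $z\to\infty$. The series therefore converges exactly when $\eta<q$. In that case, splitting it at $\tau^j=t$ gives $I_q=O(t)$ for $q<\beta$, and $I_q\sim c\,\Gamma(q+1)\,t\log_\tau t$ for $q=\beta$.

For $q>\beta$ we have $\eta>1$. Extending the sum to all $j\in\mathbb Z$ then changes it by $O(t)$, so

$$I_q(t)=t^\eta\,c\sum_{j\in\mathbb Z}(t/\tau^j)^{-\eta}G_q(t/\tau^j)+O(t). \tag{B.2}$$

The factor multiplying $t^\eta$ is positive, continuous and periodic in $\ln t$. Since $G_q''(z)=q(q-1)z^{q-2}e^{-z}$, two integrations by parts give

$$\int_0^\infty z^{-s-1}G_q(z)\,dz=\frac{q(q-1)\Gamma(q-s)}{s(s-1)},\qquad1<\operatorname{Re}s<q.$$

The Fourier series of the periodic factor is therefore (7), and none of its coefficients vanishes.

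### B.4 Proof of Theorem 2

The finiteness criterion follows from Sec. B.3 and Theorem 1(a). The row $\beta>2$ follows from Sec. B.3 and the Corollary. By Theorem 1, it remains to treat $Y_t$ for $\beta\le2$.

Let $\nu'$ contain the levels $j\le J$. In both choices of $J$ below, $\tau^J=o(t)$ and $tN^{-J}=O(1)$. The corresponding part of (B.1) gives

$$\int|y|^r\,d\nu'=O(b^{rJ})\qquad(r>\beta). \tag{B.3}$$

**The cases $\beta=2$ or $q\ge\beta$.** Take $J=\lceil\log_N(t\sqrt{\ln t})\rceil$. The mass of $\nu''$ is $O(tN^{-J}+(\tau/N)^J)$, which tends to zero, so the Lemma applies. The odd cumulants of $Y'$ vanish.

For $\beta<2$, Eq. (B.3) bounds all the even cumulants. Hence $\mathbb E|Y'|^q=O(b^{qJ})=O((t\sqrt{\ln t})^{q/\beta})$.

For $\beta=2$, Eq. (B.1) gives $\operatorname{Var}Y'\sim2ctJ\sim2ct\ln t/\ln N$. Since $b^{2J}=o(t\ln t)$, the higher cumulants are negligible by (B.3). So $Y'$ is asymptotically normal, with convergence of all moments.

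We now distinguish the orders.

- If $q>\beta$, then $\eta-q/\beta=(\alpha-1)(q/\beta-1)>0$. Both $\mathbb E|Y'|^q$ and $\int|y|^q\,d\nu'$ are $o(t^\eta)$, so $\mathbb E|Y_t|^q\sim I_q(t)$.
- If $q=\beta<2$, then $\mathbb E|Y'|^q=o(t\ln t)$, while
$$\int|y|^\beta\,d\nu''=c\,\Gamma(\beta+1)\,t\,(\log_\tau t-J)+O(t).$$
The table entry follows from $\log_\tau t-J\sim(\alpha-1)\ln t/\ln N$.
- If $q=\beta=2$, then $\mathbb EY_t^2=I_2(t)\sim2ct\log_\tau t$.
- If $q<\beta=2$, Hölder's inequality gives $\int|y|^q\,d\nu''\le\epsilon^{1-q/2}I_2^{q/2}$. This is negligible, since $I_2\le Ct\ln t$.

In the last case $I_2$ is finite, because $\eta(2)=1$ when $\beta=2$.

The normal limit laws follow because $Y''=0$ with probability tending to one. They transfer to $X(t)$ by the coupling in Theorem 1, applied with a small $q$.

**The case $q<\beta<2$.** Take $J=\lfloor\log_Nt\rfloor$. Let $\mathcal L$ be the semistable Lévy process with $\mathbb Ee^{ik\mathcal L(t)}=e^{-t\Psi(k)}$. We have $\Psi(bk)=N\Psi(k)$. The standard Fourier formula for absolute moments gives $\mathbb E|\mathcal L(t)|^q=B_q(t)t^{q/\beta}$.

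A complete flight of level $j$ has characteristic function $(1+k^2b^{2j})^{-1}$. So $S_{n'}/b^J$ has characteristic exponent $tN^{-J}$ times the sum in (8) restricted to $j\ge-J$. Along any sequence with $tN^{-J}\to\vartheta\in[1,N]$, it follows that $Y_t/b^J$ converges in law to $\mathcal L(\vartheta)$. This is the usual semistable merging [21].

For uniform integrability, choose $r\in(q,\beta)$ with $\eta(r)<r$. By (B.3), $\mathbb EY'^2=O(b^{2J})$. By symmetry and $r\le2$,

$$\mathbb E|Y''|^r\le\int|y|^r\,d\nu''=O\big(t\,\tau^{J(\eta(r)-1)}+t^{\eta(r)}\big)=O(b^{rJ}).$$

Thus the $q$th moments converge along every such sequence. This gives the last entry of the table.

Finally, suppose that $B_q$ were constant. By uniqueness of Laplace transforms, the increasing map $\Psi$ would send $k^{-q-1}dk$ to a power-law measure. Then $\Psi$ would be a pure power. But the Fourier coefficients of $k^{-\beta}\Psi(k)$ in $\ln k$ are proportional to $1/\sin(\pi s/2)$, with $s=\beta+2\pi il/\ln b$, and none of them vanishes. ∎

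## Appendix C. Proof of Theorem 3

### C.1 Exact transform

Put $\rho=\alpha/\beta$, $r=\tau^{-j}$ and $V=\pm v^j$. Let $[\,\cdot\,]$ denote the average over the sign and over $j$ with the stationary weights $\pi_j=c(\tau/N)^j$. For $\lambda=ik$ and $y=u-\lambda V$, the Laplace transform of $\langle e^{\lambda X(t)}\rangle$ is

$$\mathcal P=\mathcal A+\frac{\mathcal B^2}{\mathcal C},\qquad \mathcal A=\Big[\frac1{r+y}\Big],\quad \mathcal B=\Big[\frac r{r+y}\Big],\quad \mathcal C=[r]-\Big[\frac{r^2}{r+y}\Big]. \tag{C.1}$$

Indeed, the initial flight contributes $\mathcal A$ if unfinished and $\mathcal B$ if finished. Since $w_j=\mu r\pi_j$, the walk started at a turning point has transform $\mathcal B/\mathcal C$. This is the propagator of [5].

The condition $\eta_m<2m$ means that $[V^{2m}]<\infty$. We may therefore expand (C.1) up to $\lambda^{2m}$. The coefficient of $\lambda^{2m}$ is the transform of $\langle X(t)^{2m}\rangle/(2m)!$.

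The coefficients of $\mathcal A$, $\mathcal B$ and $\mathcal C$ are expressed through

$$\Big[\frac{r^eV^{2n}}{(r+u)^k}\Big]=F_{2n-\eta_n+e,\,k}(u),\qquad F_{p,k}(u)=c\sum_{j\ge0}\frac{\tau^{-jp}}{(\tau^{-j}+u)^k}.$$

Here $0\le n\le m$ and $e\in\{0,1,2\}$, so $p$ is positive and not an integer.

### C.2 Regular and singular parts

We use the Mellin method for harmonic sums [22], as in [5], but keep all the poles. For $0<\operatorname{Re}s<\min(p,k)$,

$$F_{p,k}(u)=\frac c{2\pi i}\int\frac{\Gamma(s)\Gamma(k-s)}{\Gamma(k)}\,\frac{u^{s-k}}{1-\tau^{s-p}}\,ds .$$

Let $|u|<1$ and $|\arg u|\le3\pi/4$. Moving the contour to the right gives $F=F^{\rm reg}+F^{\rm sing}$ exactly, where

$$F^{\rm reg}_{p,k}=c\sum_{n\ge0}\binom{-k}{n}\frac{u^n}{1-\tau^{k+n-p}},\qquad F^{\rm sing}_{p,k}=\frac c{\ln\tau}\sum_{l\in\mathbb Z}\frac{\Gamma(p_l)\Gamma(k-p_l)}{\Gamma(k)}\,u^{p_l-k} \tag{C.2}$$

and $p_l=p-i\Omega l$. The coefficients of the second series decay like $e^{-\pi\Omega|l|}$ up to powers of $l$. So it converges absolutely in the sector.

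The singular parts inherit the identity $F_{p+1,k}+uF_{p,k}=F_{p,k-1}$, and they vanish for $k\le0$. Write $E_{n,k}=F^{\rm sing}_{2n-\eta_n,k}$.

Equation (C.2) gives $\mathcal B^{\rm reg}=1+\cdots$ and $\mathcal C^{\rm reg}=u-D\lambda^2+\cdots$. Here $D=c/(1-b^2/N)$, and we use this expression also for $\beta<2$. Put $U=u-D\lambda^2$.

### C.3 Expansion at small $u$

Let $\sigma=\max(\rho,\frac12)$. Say that a series $\sum_{n\le m}f_n(u)\lambda^{2n}$ has *order* $\kappa$ if $f_n(u)=O(|u|^{\kappa-2n\sigma})$ for each $n$, as $u\to0$ in the sector. Orders add under multiplication. From (C.2):

- $1/U$ has order $-1$, $\mathcal B^{\rm reg}-1$ has order $1$, and $\mathcal C^{\rm reg}-U$ has order $2$.
- $\mathcal A^{\rm sing}$, $\mathcal B^{\rm sing}$ and $\mathcal C^{\rm sing}$ have orders $\alpha-2$, $\alpha-1$ and $\alpha$.

Let $\mathcal P^{\rm reg}$ be (C.1) formed from the regular parts. Up to a remainder of order $\alpha-2+\min(1,\alpha-1)$, we have $\mathcal P=\mathcal P^{\rm reg}+\Sigma$, where

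$$\Sigma=\mathcal A^{\rm sing}+\frac{2\mathcal B^{\rm sing}}U-\frac{\mathcal C^{\rm sing}}{U^2}=\frac1{U^2}\Big[\frac{(U+r)^2}{r+y}\Big]^{\rm sing}.$$

Using $U+r=(r+u)-D\lambda^2$, this becomes

$$\Sigma=\frac1{U^2}\sum_{n\ge0}\lambda^{2n}\big(E_{n,2n-1}-2D\lambda^2E_{n,2n}+D^2\lambda^4E_{n,2n+1}\big). \tag{C.3}$$

### C.4 Inversion

The coefficient of $\lambda^{2m}$ in $\mathcal P$ is a polynomial in the functions $F_{p,k}$ and in $1/\mathcal C|_{\lambda=0}$. The denominator $\mathcal C|_{\lambda=0}=u\,[r/(r+u)]$ has no zeros off the nonpositive real axis, and it tends to $[r]>0$ at infinity in the sector. The coefficient is thus analytic in the sector and is $O(|u|^{-2})$ at infinity.

We may therefore bend the inversion contour onto the rays $\arg u=\pm3\pi/4$, joined by an arc of radius $1/t$. The part of the contour outside a fixed small disc is exponentially small in $t$. Near zero, a term $u^{-s-1}$ gives $t^s/\Gamma(s+1)$, and an error $O(|u|^{-\kappa-1})$ gives $O(t^\kappa)$.

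The coefficient of $\lambda^{2m}$ in $\mathcal P^{\rm reg}$ is meromorphic at zero, with leading term $D^mu^{-m-1}$. It gives $Q_m$, whose leading term is $(2m)!\,D^mt^m/m!$. The remainder in Sec. C.3 gives $O(t^{\theta_m-\min(1,\alpha-1)})$.

In the coefficient of $\lambda^{2m}$ in (C.3), the terms with index $n$ give a log-periodic multiple of

$$t^{\eta_n+m-n}=t^{\,1-\alpha+m+n(2\rho-1)},\qquad0\le n\le m.$$

There are three cases.

1. **$\rho>\frac12$.** The index $n=m$ dominates. Its term is $u^{-2}E_{m,2m-1}$. By (C.2), its inverse transform multiplied by $(2m)!$ is $A_{2m}(t)\,t^{\eta_m}$.

2. **$\rho<\frac12$.** The index $n=0$ dominates. Its term is $(m-1)D^mu^{-m}E_{0,1}$, which gives (10). None of these Fourier coefficients vanishes, since $m\ge2$ and $\alpha$ is not an integer.

3. **$\rho=\frac12$.** All indices give the power $t^{\theta_m}$. The $l$th coefficient of $E_{n,k}$ is $1/\sin\pi(\alpha-i\Omega l)$ times a polynomial in $l$ of exact degree $k-1$. The largest value, $k=2m-1$, occurs only in $u^{-2}E_{m,2m-1}$. The terms therefore cannot cancel for large $|l|$, and $\Phi_m\not\equiv0$. ∎
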